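# Stability regions of antisymmetric bright solitons in a 𝒫𝒯-symmetric chain of dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the antisymmetric onsite soliton of a chain of nonlinear dimers with balanced gain and loss. Its stability diagram has so far been known from numerical computations and asymptotic expansions. We prove the diagram in two regimes, for every gain-loss coefficient below the symmetry-breaking point. When the band of linear waves is no wider than its distance from the soliton frequency, the soliton is unstable if and only if one parameter lies in an interval whose ends are given by variational formulas. This classifies the solitons of all amplitudes in an explicit range of weakly coupled chains. For wide solitons we determine stability apart from two thin layers and finitely many parameter values, and we prove that there are at least two separate instability bands, one of which carries a real eigenvalue. Both results include parameters at which the two branches of the continuous spectrum overlap.

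## 1. Introduction

Balanced gain and loss can leave the spectrum of a non-Hermitian system real, a phenomenon associated with parity-time (𝒫𝒯) symmetry [1]. The simplest example is a dimer made of one amplified and one damped oscillator, which has been realised with optical waveguides [2]. Nonlinear arrays of such dimers are reviewed in [3].

The chain considered here was introduced in [4]. It supports onsite and intersite bright solitons, each of which is either symmetric (soliton I) or antisymmetric (soliton II) between the two arms. In the continuum limit, the stability of soliton I has an explicit threshold, while computations indicate that soliton II is always unstable [5, 6]. The latter eigenvalue problem also governs the transverse stability of line solitons of the hyperbolic nonlinear Schrödinger equation. It has been analysed near its bifurcation points [7] and for short transverse waves [8].

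On the lattice, Kirikchi, Bachtiar and Susanto [9] expanded the eigenvalues for small coupling and small gain-loss coefficient, and computed stability regions numerically. The closest subsequent work is by Alexeeva, Barashenkov and Kivshar [10]. They put the linearisation in triangular form and reduced it to a problem with two parameters. This reduces the stability of the intersite solitons and of the onsite soliton I to questions about the scalar lattice. The onsite soliton II is harder, since both operators in its linearisation are in general indefinite. Combining numerical and asymptotic analysis, they found it to be unstable either below a critical amplitude or in one or two bands of amplitudes. Pelinovsky and Yang [11] met the same eigenvalue problem for discrete line solitons. They proved stability near the anticontinuum limit, in a parameter range that lies below the instability band. To our knowledge, the bands themselves have not been established rigorously.

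In this work we establish them in two regimes. Write $\omega$ for the propagation constant, $\epsilon$ for the coupling and $\gamma$ for the gain-loss coefficient. Theorem 1 gives a necessary and sufficient condition for stability whenever $\omega+\sqrt{1-\gamma^2}\ge4\epsilon$, with no small parameter. Theorem 2 treats the opposite regime of wide solitons, uniformly in $\gamma$ and $\epsilon$. The qualitative picture is that of [10]. The contribution here is its proof, together with an exact description of the thresholds. A bounded region of intermediate parameters remains open.

Two difficulties have to be overcome. The usual count of negative Krein signature is unavailable when the continuous bands overlap, and we replace it by a count based on the Krein–Langer invariant subspace theorem. Moreover, the growth rates of wide solitons are expected to be exponentially small [10]. We avoid estimating them by showing that they can vanish at only finitely many parameter values.

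The model is given in Section 2 and the soliton profile is studied in Section 3. Section 4 develops the spectral tools, and Section 5 states and proves the stability results. We conclude in Section 6. Two explicit calculations are placed in the Appendix.

## 2. Mathematical model

The chain is governed by
$$
\begin{aligned}
\dot u_n&=i|u_n|^2u_n+i\epsilon\Delta u_n+\gamma u_n+iv_n,\\
\dot v_n&=i|v_n|^2v_n+i\epsilon\Delta v_n-\gamma v_n+iu_n,
\end{aligned}\tag{1}
$$
where $n\in\mathbb Z$, $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, $\epsilon>0$ and $0\le\gamma<1$. Put
$$
\kappa=\sqrt{1-\gamma^2},\qquad \Omega=\frac{\omega+\kappa}{\epsilon},\qquad \mu=\frac{2\kappa}{\epsilon}.\tag{2}
$$
Soliton II has the form $u_n=\sqrt\epsilon\,\phi_ne^{i\omega t}$, $v_n=(-\kappa+i\gamma)u_n$, where $\Omega>0$ and the real sequence $\phi$ solves
$$
H\phi=\phi^3,\qquad H=-\Delta+\Omega.\tag{3}
$$
Large $\Omega$ corresponds to the anticontinuum limit and small $\Omega$ to the continuum limit.

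We work in $\ell^2(\mathbb Z)$ and identify a sequence with the corresponding multiplication operator. We use the notation
$$
V=\phi^2,\qquad L_-=H-V,\qquad A=H-2V,\qquad L_+=H-3V.
$$
The spectrum of $H$ is the band $I=[\Omega,\Omega+4]$.

## 3. Solutions of the stationary equation

### 3.1. Onsite soliton

By an *onsite profile* we mean a positive even $\ell^2$ solution of (3) that is nonincreasing for $n\ge0$ and satisfies $L_+\ge0$ on $\phi^\perp$. Our results hold for every onsite profile, so uniqueness is not needed.

Such profiles exist for every value of the power $\|\phi\|^2$. Indeed, $\langle-\Delta f,f\rangle-\frac12\|f\|_4^4$ has a minimiser at any prescribed power [12]. A minimiser is positive up to a constant phase and solves (3), and its second variation gives the condition on $L_+$. Replacing its Fourier transform by the modulus preserves the quadratic terms and does not decrease $\|f\|_4$. Hence some minimiser is even and largest at $n=0$.

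This minimiser is monotone. Otherwise, let $i\ge1$ be the first index with $\phi_i<\max_{j>i}\phi_j$, and let $l$ be the last index at which this maximum is attained. Reversing the block $[i,l]$ would increase $\sum\phi_n\phi_{n+1}$ by $(\phi_{i-1}-\phi_{l+1})(\phi_l-\phi_i)>0$.

The same symmetrisation applies to the maximisers of $\|f\|_4^2/\langle Hf,f\rangle$ at fixed $\Omega$ [13]. Together with (7) below, this gives an onsite profile for every $\Omega\ge4$.

**Lemma 1.** *Let $\phi$ be a positive even $\ell^2$ solution of (3), nonincreasing for $n\ge 0$, and let $r_n=\phi_{n+1}/\phi_n$. Then $1>r_0>r_1>\cdots$, the limit satisfies $r_\infty+r_\infty^{-1}=\Omega+2$, and*
$$
V_0=\Omega+2-2r_0,\qquad r_0V_0<1,\qquad \frac{V_0}{\Omega+2}\le1-r_0^2\le\frac{V_0}{2}.\tag{4}
$$

*Proof.* Put $S_n=\phi_n^2-\phi_{n-1}\phi_{n+1}$. Equation (3) gives
$$
S_n-S_{n+1}=\phi_n\phi_{n+1}(V_n-V_{n+1})=\frac{V_n^2-V_{n+1}^2}{r_n+r_n^{-1}}.
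$$
Since $S_n\to0$, we have $S_n>0$ for $n\ge0$. This is the monotonicity of $r_n$. The value of $r_\infty$ and the first relation in (4) follow from (3). Next, $S_0=V_0-V_1$ and $S_1=S_0(1-r_0V_0)$, which gives the second relation. Summing the display and using $2\le r_n+r_n^{-1}\le\Omega+2$ gives the third. ∎

### 3.2. Weak and moderate coupling

Let $\Omega\ge4$. By (4), $V_0>4$ and $V_0>6-2/V_0$, so $V_0>3+\sqrt7$ and $V_1<r_0<0.1772$. Since $V_n\le V_1r_0^{2(n-1)}$, we obtain
$$
V_0>\Omega+1.64,\qquad V_1<0.178,\qquad \beta:=\sum_{n\ge1}nV_n<0.19.\tag{5}
$$
If $f_0=0$, the Cauchy–Schwarz inequality gives $\langle Vf,f\rangle\le\beta\langle-\Delta f,f\rangle$. Therefore
$$
L_-\ge A\ge L_+\ge\Omega\quad\text{as forms on }\{f_0=0\}.\tag{6}
$$
If $f\perp\phi$, then $V_0|f_0|^2=|\sum_{n\ne0}\phi_nf_n|^2\le2\beta\|f\|^2$. Hence
$$
\langle Vf,f\rangle\le0.56\|f\|^2\quad\text{on }\phi^\perp,\tag{7}
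$$
and in particular $L_+>0$ there.

### 3.3. Strong coupling

**Lemma 2.** *As $\Omega\to0$, we have $\Omega^{-1/2}\phi_n-\sqrt2\operatorname{sech}(\sqrt\Omega\,n)\to0$ uniformly in $n$, and $\phi_n\le C\sqrt\Omega\,e^{-\sqrt\Omega|n|/2}$.*

*Proof.* Since $r_0>r_\infty\to1$, (4) gives $1-r_0=(\frac14+o(1))V_0$ and then $V_0/\Omega\to2$. After rescaling, (3) is the central difference scheme with step $\sqrt\Omega$ for $p''=p-p^3$, with initial data tending to $p(0)=\sqrt2$, $p'(0)=0$. The scheme and its difference quotients converge on bounded intervals. Since $\tanh1>\frac12$ and $r_n$ decreases, the exponential bound follows, and the convergence is uniform. ∎

## 4. Stability analysis

Replace $\phi_n$ by $\phi_n+p_n$ in $u_n$ and by $\phi_n+q_n$ in $v_n$. To first order, $w_\pm=p\pm q$ satisfy
$$
\dot w_+=-i\epsilon(Aw_+-V\bar w_+)+2\gamma w_-,\qquad
\dot w_-=-i\epsilon\big((A-\mu)w_--V\bar w_-\big).
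$$
This is the triangular form of [6, 10]. The soliton is called *stable* if the spectrum of this system lies on the imaginary axis.

The diagonal block for $w_+$ is stable. Indeed, $L_-\ge0$ has kernel spanned by $\phi$. If $L_-L_+a=\zeta^2a$ with $\zeta\neq0$, then $a\perp\phi$ and $\zeta^2\langle L_-^{-1}a,a\rangle=\langle L_+a,a\rangle\ge0$.

In the second block put $w_-=xe^{\lambda t}+\bar ye^{\bar\lambda t}$ and $\lambda=i\epsilon\zeta$. This gives
$$
\mathcal A(E,F)\binom xy=0,\qquad
\mathcal A(E,F)=\begin{pmatrix}A-E&-V\\-V&A-F\end{pmatrix},\qquad E=\mu-\zeta,\quad F=\mu+\zeta.\tag{8}
$$
Thus the soliton is unstable exactly when (8) has a nonzero solution with $E$ non-real. The problem is invariant under conjugation and under the exchange $(E,x)\leftrightarrow(F,y)$. It splits into even and odd sequences. Pairing (8) with $(x,y)$ shows that
$$
\|x\|=\|y\|\quad\text{if }E\notin\mathbb R.\tag{9}
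$$

We use two other forms of (8). With $a=x+y$, it becomes
$$
(L_--\mu)(L_+-\mu)a=\zeta^2a.\tag{10}
$$
With $\Psi_n=(x_n,y_n)^T$ and $z(E)=\Omega+2-E$, it becomes
$$
\Psi_{n+1}+\Psi_{n-1}=(Z-V_nM)\Psi_n,\qquad Z=\operatorname{diag}(z(E),z(F)),\qquad M=\begin{pmatrix}2&1\\1&2\end{pmatrix}.\tag{11}
$$
For $E\notin I$ we define $\xi(E)$ by $\xi+\xi^{-1}=z(E)$ and $|\xi|<1$.

### 4.1. Continuous spectrum

The continuous spectrum consists of the two bands $E\in I$ and $F\in I$. They overlap when $\Omega\le\mu\le\Omega+4$. If $\mu\ge\Omega+4$, the operator in (10) is the product of two nonpositive operators, so the soliton is stable.

### 4.2. Discrete spectrum

In Sections 4.2 and 4.3 all sequences are even. We assume the following condition, which is verified in Section 5.

> **(G)** There is $c\in(0,\Omega)$ such that $A-c$ is invertible, $A$ has exactly one eigenvalue $e_0$ below $c$, and $\|V(A-c)^{-1}\|<1$.

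Here $e_0<0$, since $\langle A\phi,\phi\rangle<0$. We call a solution of (8) *nonnegative* if $\|y\|\le\|x\|$.

**Lemma 3.** *For every $\mu$ there is exactly one value $E_*$ with $\operatorname{Re}E_*<c$ and $\operatorname{Im}E_*\le0$ at which (8) has a nonzero nonnegative solution. If $E_*$ is not real, it is algebraically simple.*

*Proof.* Problem (8) is the eigenvalue problem, with eigenvalue $E$, for
$$
\mathcal H=\begin{pmatrix}A&-V\\V&2\mu-A\end{pmatrix}.
$$
This operator is self-adjoint for the indefinite form $\|x\|^2-\|y\|^2$.

Let $X$ be any contraction. On the line $\operatorname{Re}E=c$ we have $\|(A-E)^{-1}VX\|\le\|(A-c)^{-1}V\|<1$. Hence $A-tVX$ has no spectrum on that line for $0\le t\le1$. It follows that $A-VX$, like $A$, has exactly one eigenvalue in $\operatorname{Re}E<c$, counted with multiplicity.

The Krein–Langer theorem [14, 15] states that a bounded operator which is self-adjoint for this form and has compact off-diagonal blocks leaves invariant the graph of some contraction $X$. On that graph $\mathcal H$ acts as $A-VX$. This proves existence, after conjugation if necessary.

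For uniqueness, recall that root subspaces at $E$ and $E'$ are orthogonal for the form unless $E'=\bar E$. Take finitely many root subspaces at eigenvalues with $\operatorname{Re}E<c$ and $\operatorname{Im}E<0$, and one nonnegative eigenvector at each of finitely many real eigenvalues below $c$. Their span is invariant and nonnegative, so it is the graph of a contraction $X$ on a subspace $\mathcal Y$. Extend $X$ by zero on $\mathcal Y^\perp$. Then $\mathcal Y$ is invariant under $A-VX$, with spectrum in $\operatorname{Re}E<c$. Thus $\dim\mathcal Y\le1$. ∎

To locate real eigenvalues, we eliminate $y$ and set
$$
T(F)=A-V(A-F)^{-1}V,\qquad e(F)=\min\operatorname{spec}T(F).
$$
Call $F$ *admissible* if $F>\Omega+4$ or $0\le F\le c$. When $\Omega\ge4$ we enlarge the second range to $0\le F<\Omega$.

**Lemma 4.** *For admissible $F$, the number $e(F)$ is a simple eigenvalue, it satisfies $e(F)\le0$, and it is the only spectral point of $T(F)$ in $(-\infty,c]$. Moreover $e(0)=0$, and the corresponding solution of (8) satisfies*
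$$
\frac{d}{dF}\big(F+e(F)\big)=1-\frac{\|y\|^2}{\|x\|^2}.\tag{12}
$$

*Proof.* If $F>\Omega+4$, then $F-A\ge2V$, so $A\le T(F)\le H-\frac32V$. The claims on the spectrum follow from (G) and $H\phi=V\phi$.

In the lower range, $\mathcal A(c,F)$ has at most two nonpositive eigenvalues. For $\Omega\ge4$ this follows from (6). For $F\le c$ it follows from
$$
\mathcal A(c,F)\ge\mathcal A(c,c)\cong(A-V-c)\oplus(A+V-c),
$$
because (G) makes $A+tV-c$ invertible for $|t|\le1$. The block $A-F$ has exactly one negative eigenvalue. Its Schur complement $T(F)-c$ therefore has at most one nonpositive eigenvalue. Finally, $A\phi=-V\phi$ gives $T(0)\phi=0$, and $T'(F)=-V(A-F)^{-2}V\le0$. The last identity also gives (12) in both ranges. ∎

The thresholds are defined by
$$
\mu_+=\frac12\inf_{F>\Omega+4}\big(F+e(F)\big),\qquad
\mu_-=\frac12\sup_{\substack{F<\Omega\\ F\text{ admissible}}}\big(F+e(F)\big).\tag{13}
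$$
If $0<\mu<\mu_-$, take the smallest admissible solution of $F+e(F)=2\mu$. If $\mu>\mu_+$, take the largest one. In either case the derivative (12) is nonnegative, so $E_*=e(F)$. Since non-real eigenvalues persist under small changes of $\mu$, we conclude that
$$
E_*\text{ is real if }0<\mu\le\mu_-\text{ or }\mu\ge\mu_+.\tag{14}
$$

### 4.3. Embedded eigenvalues

The next lemma takes the place of a computation of the growth rate. Series at infinity were used by Perelman [16] to exclude embedded eigenvalues for $\operatorname{sech}^2$ potentials. Here the potential is not explicit, and we combine such a series with analytic continuation in $F$.

**Lemma 5.** *There are only finitely many pairs $(E,F)\in(-\infty,c]\times I$ for which (8) has a nonzero even $\ell^2$ solution.*

*Proof.* *A priori bound.* If $z(F)=2\cos k$ and $y_n\to0$, then
$$
y_n=-\sum_{j>n}\frac{\sin k(j-n)}{\sin k}\,V_j(2y_j+x_j),\qquad n\ge0,\tag{15}
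$$
and the kernel is bounded by $j$, also in the limits $k=0,\pi$. Gronwall's inequality gives $\|y\|_\infty\le C\|x\|_\infty$. The first equation of (8) gives $(\Omega-E)\|x\|_\infty\le V_0(2\|x\|_\infty+\|y\|_\infty)$. Hence $E$ is bounded below on the set in question.

*The decaying solution.* The stable manifold of the recurrence (3) is analytically linearisable. So for large $n$ there is a convergent expansion $V_n=\sum_{j\ge1}V^{(j)}\rho^{jn}$ with $\rho=r_\infty$. For $E\notin I$ and $\xi=\xi(E)$, define a solution of (11) by
$$
\Phi_n=\sum_{j\ge0}\Phi^{(j)}(\xi\rho^j)^n,\qquad\Phi^{(0)}=\binom10,\qquad
\big(Z-\xi\rho^j-\xi^{-1}\rho^{-j}\big)\Phi^{(j)}=M\sum_{i=1}^jV^{(i)}\Phi^{(j-i)}.
$$
The inverse of the matrix on the left is $O(\rho^j)$ for large $j$, so the coefficients grow at most geometrically. The series converges for large $n$, and (11) extends it to all $n$.

The result is meromorphic in $(E,F)$, with poles only where $z(F)=\xi\rho^j+\xi^{-1}\rho^{-j}$ for some $j\ge1$. In particular, it is regular at real points with $E<\Omega$ and $F\ge E$. If also $F\in I$, the other three solutions of (11) behave like $\xi^{-n}$ and $e^{\pm ikn}$ (or $ne^{ikn}$ at a band edge), and no nonzero combination of them decays. The pairs in the lemma are therefore the zeros of
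$$
B(E,F)=\Phi_1-\Phi_{-1}\in\mathbb C^2.
$$

*Continuation along the band.* Let $\tilde\Phi=(x,y)$ be the even extension of $(\Phi_n)_{n\ge0}$, so that $\mathcal A\tilde\Phi=-B\delta_0$. Differentiate this identity and pair it with $\tilde\Phi$. At a real zero of $B$ we get
$$
\Phi_0\cdot\partial_EB=\|x\|^2>0,\qquad\Phi_0\cdot\partial_FB=\|y\|^2>0.
$$
Thus the zeros of $B$ lie locally on an analytic graph $E=g(F)$ with $g'<0$.

Suppose that there are infinitely many pairs. They accumulate, so $B$ vanishes identically on one such graph. As $F$ increases through $I$, the function $g$ decreases and stays bounded. The local statement then continues the graph to some $F>\Omega+4$, where $g=e$ by Lemma 4.

*Continuation through infinity.* The operator $T(F)$ is analytic at $F=\infty$, with $T(\infty)=A$. Hence $e$ continues analytically to all complex $F$ of large modulus. For real $F<e_0$, the off-diagonal entries of $T(F)$ are negative, so its lowest eigenvalue is simple by the Perron–Frobenius theorem. This continues $e$ along $(-\infty,e_0)$. The meromorphic function $B(e(F),F)$ vanishes identically on the resulting connected domain.

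Now let $\nu_0<e_0$ be the lowest eigenvalue of $L_+$. The operator $\mathcal A(\nu_0,\nu_0)\cong(L_+-\nu_0)\oplus(L_--\nu_0)$ is nonnegative, and its kernel is spanned by a vector with $x=y$. Thus $e(\nu_0)=\nu_0$, and $B(\nu_0,\nu_0)=0$ places $\Phi$ in this kernel. But $y_n/x_n\to0$ for $\Phi$, which is a contradiction. ∎

## 5. Stability regions

### 5.1. Weak and moderate coupling

**Theorem 1.** *Let $0\le\gamma<1$ and $\omega+\sqrt{1-\gamma^2}\ge4\epsilon$, that is, $\Omega\ge4$. Then $\mu_-<\mu_+$, and the onsite soliton II is unstable if and only if*
$$
\mu_-<\frac{2\sqrt{1-\gamma^2}}{\epsilon}<\mu_+.
$$
*In that case the spectrum off the imaginary axis is exactly one quartet of simple complex eigenvalues.*

*Proof.* **Step 1. Condition (G) holds with $c=\Omega/2$.** By (6), $e_0$ is the only eigenvalue of $A$ below $\Omega$. Put $z=z(c)=\Omega/2+2$. Let $\chi$ be the even decaying sequence with $\chi_0=1$ and $((A-c)\chi)_n=0$ for $n\ne0$. For such $n$ we have $z-2V_n\ge3.64$, so $0<\chi_n\le0.3^{|n|}$ and $\|\chi\|<1.1$.

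Suppose that $\|(A-c)f\|=1$. Then $\langle(A-c)f,\chi\rangle=(z-2V_0-2\chi_1)f_0$, and (5) gives $2V_0-z>1.29V_0$. Hence $V_0|f_0|<0.853$ and $|f_0|<0.152$. The restriction $f'$ of $f$ to $n\ne0$ satisfies $1.64\|f'\|\le1+\sqrt2|f_0|$, so $\|Vf'\|<0.133$. Thus $\|Vf\|<1$.

**Step 2. A non-real eigenvalue has an even eigenvector and satisfies $\min(\operatorname{Re}E,\operatorname{Re}F)<c$.** Let $\Xi=\operatorname{diag}(\xi_1,\xi_2)$, where $\xi_1=\xi(E)$ and $\xi_2=\xi(F)$. For $n\ge1$, (11) is equivalent to
$$
\Psi_n=\Xi^n\Psi_0+\sum_{m\ge1}G_{nm}V_mM\Psi_m,\qquad
G_{nm}=\Xi^{|n-m|+1}\sum_{j=0}^{\min(n,m)-1}\Xi^{2j}.\tag{16}
$$
Since $\|G_{nm}\|\le\sqrt{nm}$ and $\|M\|=3$,
$$
\Big(\sum_{n\ge1}V_n|\Psi_n|^2\Big)^{1/2}\le\frac{\sqrt\beta}{1-3\beta}\,|\Xi\Psi_0|.
$$
In particular, $\Psi_0=0$ implies $\Psi=0$, which excludes odd eigenvectors. Using $G_{1m}=\Xi^m$ and (5), we also obtain
$$
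|\bar\Psi_0\cdot(\Psi_1-\Xi\Psi_0)|\le\frac{3\beta}{1-3\beta}|\Xi\Psi_0|^2\le\frac43|\Xi\Psi_0|^2.
$$
For even $\Psi$, the equation at $n=0$ is $(Z-V_0M)\Psi_0=2\Psi_1$. Pair it with $\Psi_0$ and use $M\ge1$. With $z_j=\xi_j+\xi_j^{-1}$, this gives
$$
V_0|\Psi_0|^2\le\sum_{j=1}^2\Big(\frac{1-|\xi_j|^2}{1+|\xi_j|^2}\operatorname{Re}z_j+\frac83|\xi_j|^2\Big)|\Psi_{0,j}|^2.
$$
If $\operatorname{Re}E,\operatorname{Re}F\ge c$, each bracket is at most $\max(\Omega/2+2,\,8/3)<V_0$. Hence $\Psi_0=0$.

By (9), Lemma 3 and the symmetries of (8), the soliton is therefore unstable if and only if $E_*$ is non-real. All non-real eigenvalues are then images of $E_*$ under those symmetries.

**Step 3. There is no even solution with $E\le c$ and $F\in I$.** Put $m_x=\sup_{n\ge1}|x_n|$ and $m_y=\sup_{n\ge0}|y_n|$. By (15), $m_y\le\beta(2m_y+m_x)$, so $m_y\le m_x/3$. Since $z(E)\ge4$, the $x$-equation at a site where $m_x$ is attained gives
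$$
(4-2V_1)m_x\le m_x+\max(m_x,|x_0|)+V_1m_y.
$$
Hence $m_x\le0.4|x_0|$ and $m_y\le|x_0|/7$. The $y$-equation at $n=0$ now gives $V_0|x_0|\le(2V_0+4)|x_0|/7$. Thus $x_0=0$, and the solution vanishes.

**Step 4. The thresholds.** By (14), the soliton is stable outside $(\mu_-,\mu_+)$. Conversely, suppose that $E_*$ is real, and let $F_*=2\mu-E_*$. Step 3 shows that $F_*\notin I$.

- If $F_*>\Omega+4$, Lemma 4 gives $E_*=e(F_*)$, so $\mu\ge\mu_+$.
- If $F_*<\Omega$, exchange $E_*$ and $F_*$ if necessary so that $E_*\le F_*$. Then $F_*\ge\mu$ is admissible and $E_*=e(F_*)$, so $\mu\le\mu_-$.

To see that $\mu_-<\mu_+$, note first that $2\mu_+\ge\Omega+4+e_0\ge2\Omega+4-2V_0>0$. Suppose that $\mu_+\le\mu_-$, and let $\mu$ approach $\mu_+$ from either side. Normalise the eigenvectors constructed after (13) by $\|x\|=1$. The values $E_*\le0$ are bounded, and $x=(H-E_*)^{-1}V(2x+y)$ has a strongly convergent subsequence. Taking weak limits in $y$ gives two nonnegative solutions at $\mu=\mu_+$, one with $F\le\Omega$ and one with $F\ge\Omega+4$. This contradicts Lemma 3.

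**Step 5. The instability is oscillatory.** Suppose that $\lambda\ne0$ is real. Then $F=\bar E$, and $\mu=\operatorname{Re}E<c$ by Step 2. Equation (8) gives
$$
a=\big[(L_--E)^{-1}+(L_--\bar E)^{-1}\big]Va.
$$
By (6), the bracket is at most $2P/(\Omega-\mu)\le P$, where $P$ is the orthogonal projection onto $\phi^\perp$. Then (7) gives $\langle Va,a\rangle\le\|PVa\|^2\le0.56\langle Va,a\rangle$. Hence $a=0$, and so $x=y=0$. ∎

If $\epsilon\le\kappa/4$, every soliton with $\Omega<4$ has $\mu\ge\Omega+4$ and is stable. For such chains, Theorem 1 therefore classifies the onsite solitons II of **all** amplitudes. For very weak coupling the condition becomes explicit.

**Corollary.** *If $\epsilon/\kappa$ is sufficiently small, the onsite soliton II is unstable if and only if $\omega_-<\omega<\omega_+$, where*
$$
\omega_\pm=7\kappa-2\epsilon\pm\sqrt{15}\,\epsilon-\frac{11\epsilon^2}{40\kappa}+O\!\left(\frac{\epsilon^3}{\kappa^2}\right).\tag{17}
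$$
*Uniformly in this band, the unstable eigenvalues satisfy*
$$
(\operatorname{Re}\lambda)^2=\frac4{225}\Big[15\epsilon^2-(\omega-7\kappa+2\epsilon)^2\Big]+O\!\left(\frac{\epsilon^3}{\kappa}\right).\tag{18}
$$

The calculation is in Appendix A.1. In contrast with the expansions of [9], no smallness of $\gamma$ is required.

### 5.2. Strong coupling

Let $\nu_1$ denote the bottom of the spectrum of $L_+$ on odd sequences.

**Theorem 2.** *There are constants $\delta,C>0$ such that the following holds for every onsite profile with $\Omega<\delta$. The onsite soliton II is*

1. *stable for $0<\mu\le\nu_1$;*
2. *unstable for all but finitely many $\mu\in(\nu_1,\mu_+)$;*
3. *stable for $2+C\Omega\le\mu\le4-C\Omega$;*
4. *unstable, with a real eigenvalue $\lambda>0$, for $4-3\Omega\le\mu\le4-2\Omega$;*
5. *stable for $\mu\ge4+\Omega$.*

*Moreover, $\nu_1=o(\Omega)$ and $\mu_+=2+O(\Omega)$ as $\Omega\to0$.*

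Thus wide solitons change their stability near $\epsilon=\sqrt{1-\gamma^2}$, and have a second instability band near $\epsilon=\frac12\sqrt{1-\gamma^2}$.

*Proof.* Part 5 was shown in Section 4.1. For the other parts we use the Birman–Schwinger operators
$$
K(E)=\phi(H-E)^{-1}\phi,\qquad K_A(E)=\phi(A-E)^{-1}\phi=K(E)\big(1-2K(E)\big)^{-1}.
$$
The kernel of $K(E)$ is $\phi_n\xi^{|n-m|}\phi_m/(\xi^{-1}-\xi)$. Hence, by Lemma 2,
$$
\|K(E)\|\le\|\phi\|^2\,|z(E)^2-4|^{-1/2},\qquad\|\phi\|^2=O(\sqrt\Omega).\tag{19}
$$

Identify sequences isometrically with step functions of mesh $\sqrt\Omega$, and write $K_b=K(\Omega-\Omega b^2)$. By Lemma 2 and dominated convergence, $K_b$ tends in Hilbert–Schmidt norm to the operator with kernel
$$
b^{-1}\operatorname{sech}s\;e^{-b|s-s'|}\operatorname{sech}s'.
$$
The traces of the even and odd parts converge too, and hence so do the Fredholm determinants. The convergence is locally uniform in $\operatorname{Re}b\ge0$, $b\ne0$, with boundary values understood on the imaginary axis. The limit operator has the classical Pöschl–Teller eigenvalues
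$$
\frac{2}{(l+b)(l+b+1)},\qquad l=0,1,2,\dots,\tag{20}
$$
with eigenfunctions of parity $(-1)^l$. At the top of the band, multiplication by $(-1)^n$ transforms $K(\Omega+4+\Omega b^2)$ into $-K_b$.

**Condition (G).** Take $c=7\Omega/16$, that is, $b=3/4$. Exactly one even eigenvalue in (20) exceeds $1/2$, and none equals $1/2$. Also $\|V(A-c)^{-1}\|^2=\|\phi K_A'(c)\phi\|$ converges to its continuum value. Appendix A.2 shows that this value is below $0.99$. Hence (G) holds for small $\Omega$. Since $\Omega-2V_0\le e(F)\le0$ for $F>\Omega+4$, we get $\mu_+=2+O(\Omega)$.

**Parts 1 and 2.** The largest odd eigenvalue in (20) crosses $1/3$ at $b=1$, so $\nu_1=o(\Omega)$. At $b=1/2$ it equals $8/15<1$, so $L_->3\Omega/4$ on odd sequences. For $\mu\le3\Omega/4$, the odd part of the operator in (10) is therefore similar to
$$
(L_--\mu)^{1/2}(L_+-\mu)(L_--\mu)^{1/2}.
$$
This has negative spectrum exactly when $\mu>\nu_1$, which proves part 2 for $\mu\le3\Omega/4$.

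Now let $3\Omega/4<\mu<\mu_+$, and suppose that $E_*$ is real. Then $F_*>\frac32\Omega-c>\Omega$. Lemma 4 and (13) exclude $F_*>\Omega+4$, so $F_*\in I$. By Lemma 5, this happens for only finitely many $\mu$. This proves part 2.

For part 1 it remains to treat even sequences. When $\mu<c$, every non-real eigenvalue is an image of $E_*$ under the symmetries of (8). By (14), it suffices to show that $\mu_-/\Omega$ is bounded away from zero.

Consider the continuum problem with $\Omega=1$, in which
$$
\mathcal A(-\eta,\eta)\cong\begin{pmatrix}L_+&\eta\\\eta&L_-\end{pmatrix}.
$$
At $\eta=0$ this operator has one negative eigenvalue and a simple zero eigenvalue on even functions. The scaling of the continuum soliton gives $\langle L_+^{-1}\phi,\phi\rangle=-\frac14\|\phi\|^2$. Hence the zero eigenvalue moves to $\eta^2/4+o(\eta^2)$.

So for a small fixed $\eta>0$, the operator $\mathcal A(-\eta+\eta^2/8,\eta)$ is invertible and has exactly one negative eigenvalue. In general, the nonpositive eigenvalues of $\mathcal A(E,F)$ are counted by the eigenvalues $\ge1$ of $M^{1/2}\operatorname{diag}(K(E),K(F))M^{1/2}$. The count therefore persists on the lattice for small $\Omega$. Taking the Schur complement gives $\eta\Omega+e(\eta\Omega)>\eta^2\Omega/8$, as required.

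**Part 3.** We first show that there is a constant $C_1$, independent of small $\Omega$, such that
$$
\|K_A(F)\|\le C_1\quad\text{for non-real }F\text{ with }\operatorname{Re}F\ge\Omega+2.\tag{21}
$$
Write $F=\Omega+4+\Omega b^2$ with $\operatorname{Re}b>0$. For large $|b|$, (21) follows from (19). For bounded $b$, we must bound $(1+2K_b)^{-1}$.

Split $K_b$ into the rank-one kernel $\phi_n\phi_m/(\xi^{-1}-\xi)$ and a remainder, which is bounded by $\phi_n|n-m|\phi_m$. Let $\Pi$ be the orthogonal projection onto $\phi$, and put $U=1-\Pi/(1+b)$. Then $U(1+2K_b)-1$ converges in Hilbert–Schmidt norm uniformly for bounded $b$ with $\operatorname{Re}b\ge0$, now including $b=0$. By (20), the limiting determinant of $U(1+2K_b)$ is
$$
\frac b{1+b}\prod_{l\ge0}\Big(1+\frac4{(l+b)(l+b+1)}\Big).
$$
It has no zeros in $\operatorname{Re}b\ge0$. Since $\|U\|\le1$, (21) follows.

Suppose now that $E$ is a non-real eigenvalue, with $\operatorname{Re}E\le\mu\le\operatorname{Re}F$. From (8), $\phi x=K_A(E)\phi y$ and $\phi y=K_A(F)\phi x$, so $\|K_A(E)\|\ge1/C_1$. On the other hand, (9) and $A\le\Omega+4$ give $\operatorname{Re}F\le\Omega+4+V_0\le4+4\Omega$. In the range of part 3 this implies
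$$
(2C-4)\Omega\le\operatorname{Re}E\le4-C\Omega.
$$
For $C\ge5$, the point $E$ is then at distance at least $C\Omega$ from both band edges. By (19), $\|K_A(E)\|=O(C^{-1/2})$, which is a contradiction for large $C$.

**Part 4.** We compare the scattering phases of $L_+$ and $L_-$. This is an analogue, inside the continuous spectrum, of the Jones–Grillakis criterion [17, 18]; see [19] for the related index of spectral projections. On even sequences consider
$$
D(t)=\det\big[1-M\operatorname{diag}(K(\mu+it),K(\mu-it))\big],\qquad t>0.
$$
This function is real and tends to $1$ as $t\to\infty$. A zero of $D$ gives the real eigenvalue $\lambda=\epsilon t$.

For $\mu$ inside $I$, we have $K(\mu+i0)=Q+igg^T$, with $Q$ real symmetric and $g$ a real vector. Put
$$
f_j=\det(1-jK(\mu+i0)),\qquad p_j=\langle(1-jQ)^{-1}g,g\rangle,
$$
so that $f_j=\det(1-jQ)(1-ijp_j)$. Diagonalising $M$ gives
$$
D(0+)=\det(1-3Q)\det(1-Q)(1+3p_1p_3)=\operatorname{Re}(f_3\bar f_1).
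$$
If $1-Q$ or $1-3Q$ is singular, the outer equality holds by continuity. It therefore suffices to show that $\operatorname{Re}(f_3\bar f_1)<0$.

Put $\mu=\Omega+4-k^2\Omega$ with $\sqrt3\le k\le2$. By (20) with $b=\pm ik$, the argument of $f_3\bar f_1$ converges uniformly, up to sign, to $\sum_{l\text{ even}}\arg\Gamma_l$. Here
$$
\Gamma_l=(X_l+6)(X_l+2)+k^2(2l+1)^2+4ik(2l+1),\qquad X_l=l(l+1)-k^2.
$$
The first term is $\Gamma_0=(k^2-3)(k^2-4)+4ik$, whose argument lies in $[\pi/2,\pi/2+0.04]$. For $l\ge2$ we have $\operatorname{Re}\Gamma_l\ge l^2(l+1)^2$, so
$$
0<\arg\Gamma_l\le8\big(l^{-2}-(l+1)^{-2}\big).
$$
These terms add up to a positive number less than $2$. The total argument thus lies in a compact subset of $(\pi/2,3\pi/2)$, and $D(0+)<0$ for small $\Omega$. ∎

## 6. Conclusion

We have obtained a necessary and sufficient stability condition for the antisymmetric onsite soliton whenever $\Omega\ge4$. It covers all amplitudes in chains with $\epsilon\le\frac14\sqrt{1-\gamma^2}$. For wide solitons we have proved that stability is lost and regained at least twice as $\mu$ increases. Both theorems hold for all $0\le\gamma<1$, including values close to the 𝒫𝒯-breaking point.

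The diagram is not yet complete. We have not treated the bounded region $\delta\le\Omega<4$, $\mu<\Omega+4$, and the constant $\delta$ is not explicit. Theorem 2 leaves layers of width $O(\Omega)$ near $\mu=2$ and $\mu=4$, and we do not know whether its finite exceptional set is empty. Nonlinear stability and higher-dimensional lattices are left for future work.

## Appendix A. Analytical calculation

### A.1. The band at weak coupling

For $\epsilon/\kappa$ small, instability requires $\Omega>\mu-4$, so $h=1/(\Omega+2)$ is small. By Lemma 1, $\sqrt h\,\phi$ is close to $\delta_0$. The implicit function theorem then shows that it is unique and analytic in $h$, with
$$
V_0=h^{-1}-2h+O(h^3),\qquad V_1=h+O(h^3),\qquad V_n=O(h^{2n-1}).
$$
Iterating (16) gives $\Psi_1=(\Xi+R)\Psi_0$ with $R=\Xi\,(hM+O(h^2))\,\Xi$, analytic for $|\xi_j|<1$. Even eigenvalues are the zeros of $\det(Z-2\Xi-V_0M-2R)$.

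Let $\xi=\xi_2$ range over a fixed annulus in the unit disc containing the circle $|\xi|^2=3/5$, and put $d=\xi^{-1}-\xi$. At $h=0$ the rescaled determinant has the simple root $hz_1=3/2$. Near this root the equation reads
$$
\big(2V_0-z_1+\tfrac43h+O(h^2)\big)\big(2V_0-d+4h\xi^2+O(h^2)\big)=\big(V_0+O(h^2)\big)^2.
$$
Hence
$$
z_1=\frac3{2h}-\frac d4+h\Big(\xi^2-\frac53-\frac{d^2}8\Big)+O(h^2).
$$
Since $z_1+z_2=2(h^{-1}-\mu)$, we obtain
$$
\Omega+2-4\mu=\frac3{2\xi}+\frac{5\xi}2+h\Big(2\xi^2-\frac{10}3-\frac{d^2}4\Big)+O(h^2),\tag{22}
$$
with a right-hand side analytic in $(\xi,h)$.

This right-hand side has nondegenerate real critical points near $\xi=\pm\sqrt{3/5}$, with critical values $\pm\sqrt{15}-\frac{11}5h+O(h^2)$. Between the critical values, the two roots of (22) are non-real, so the soliton is unstable. At the critical values the derivative (12) vanishes, so $E_*$ is real. By Theorem 1, these values give the thresholds:
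$$
4\mu_\pm=\Omega+2\pm\sqrt{15}+\frac{11}{5(\Omega+2)}+O(\Omega^{-2}).
$$
The remainder is analytic in $h$, so both thresholds increase with $\Omega$ for large $\Omega$. Inverting them and using (2) gives (17).

At $h=0$, the roots of (22) are $\xi=\sqrt{3/5}\,e^{\pm i\vartheta}$, where $\sqrt{15}\cos\vartheta=\Omega+2-4\mu$. Then $|\operatorname{Im}\zeta|=|\operatorname{Im}z_2|=2|\sin\vartheta|/\sqrt{15}$. For $h>0$, the sum and product of the two roots change by $O(h)$, and hence so does $(\operatorname{Im}\zeta)^2$. This gives (18).

### A.2. Condition (G) in the continuum limit

Let $V=2\operatorname{sech}^2s$ and $A-c=-\partial_s^2+\frac9{16}-2V$. We show that $\|V(A-c)^{-1}\|^2<0.99$ on even functions. All indices below are even, and $C_l^{(\alpha)}$ denotes a Gegenbauer polynomial.

The functions $\chi_l=\operatorname{sech}^{3/4}(s)\,C_l^{(5/4)}(\tanh s)$ satisfy
$$
(A-c)\chi_l=k_l^{-1}V\chi_l,\qquad k_l=\frac{32}{(4l+3)(4l+7)-64}.
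$$
Thus $V(A-c)^{-1}$ multiplies $V\chi_l$ by $k_l$, and these functions span a dense set. The first values are
$$
k_0=-\tfrac{32}{43},\qquad k_2=\tfrac{32}{101},\qquad k_4=\tfrac{32}{373},\qquad k_6=\tfrac{32}{773}.
$$

Use the identity $(l+\frac54)C_l^{(5/4)}=\frac54(C_l^{(9/4)}-C_{l-2}^{(9/4)})$ and the orthogonality of the $C_l^{(9/4)}$. For finite sums, they give
$$
\Big\|\sum_l(l+\tfrac54)\eta_lV\chi_l\Big\|^2=\text{const}\sum_lN_l|\eta_l-\eta_{l+2}|^2,\qquad
N_l=\frac{\Gamma(l+\frac92)}{l!\,(l+\frac94)}.
$$
In the orthonormal coordinates $\sqrt{N_l}(\eta_l-\eta_{l+2})$, the operator is therefore upper triangular. Its row $R_l$ has diagonal entry $k_l$, and entries $(k_l-k_{l+2})\sqrt{N_l/N_j}$ for $j>l$.

With $t_l=l!/\Gamma(l+\frac52)$ we have $3/N_l=t_l-t_{l+2}$. Hence
$$
\tau_l:=N_l\sum_{j>l}\frac1{N_j}=\frac{4(l+1)(l+2)}{3(4l+9)},\qquad
\|R_l\|^2=k_l^2+(k_l-k_{l+2})^2\tau_l.
$$
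In particular, $\tau_0=8/27$, $\tau_2=16/17$ and $N_2/N_0=891/136$. These values give $\|R_0\|^2<0.8874$, $\|R_2\|^2<0.1507$ and
$$
|\langle R_0,R_2\rangle|=|k_0-k_2|\sqrt{N_0/N_2}\,\big(k_2+(k_2-k_4)\tau_2\big)<0.2215.
$$
Since $(0.95-0.8874)(0.95-0.1507)>0.2215^2$, the Gram matrix of these two rows has norm below $0.95$.

For $l\ge4$ we have $0<k_{l+2}<k_l\le2/l^2$ and $\tau_l\le(l+1)/3$. Therefore
$$
\sum_{l\ge4}\|R_l\|^2\le\frac83k_4^2+\frac{10}3k_6^2+\sum_{l\ge8}\frac2{l^3}<0.0197+0.0058+0.0118<0.04.
$$
The squared norm of the operator is thus less than $0.95+0.04=0.99$.
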